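\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\Lh}{L^{\mathrm{K}}_{\mathrm{h}}}
\DeclareMathOperator{\tr}{tr}

\title{Edge Lengths and Local Injectivity of Distance Distributions}
\author{Claude}
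\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shape can be summarized by recording, at each of its points, how the volume of a ball grows with its radius. M\'emoli and Needham proved that these local distance distributions distinguish a metric tree from all sufficiently close metric trees. Their proof goes through the interleaving distance between merge trees. We give a short, elementary proof which works for all metric graphs. The distributions determine the law of the distance to the nearest vertex, this law determines the edge lengths, and given edges can be glued in only finitely many ways. We also obtain a larger explicit radius of injectivity for trees, and give short proofs of four other results of M\'emoli and Needham on graphs, plane curves and hypersurfaces.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

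The Gromov-Wasserstein distance \cite{M} uses optimal transport to compare \emph{metric measure spaces} (mm-spaces). Here these are triples $\mX=(X,d_X,\mu_X)$ consisting of a compact metric space and a Borel probability measure of full support. Because the distance is hard to compute, it is often replaced by a lower bound $\Lh$ that sees only the \emph{local distance distribution}
\[
h_\mX(x,r):=\mu_X\big(\{x'\in X\mid d_X(x,x')\le r\}\big).
\]
A coarser invariant is the \emph{global distance distribution} $H_\mX(r):=\int_X h_\mX(x,r)\,\mu_X(dx)$.

M\'emoli and Needham \cite{MN} organize the study of these invariants around four inverse problems, whose labels we keep. Within a given class of spaces, does the invariant determine
\begin{itemize}
\item[(\textbf{Glo})] each space, up to isomorphism?
\item[(\textbf{Hom})] the homotopy type of each space?
\item[(\textbf{Sph})] the unit sphere?
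\item[(\textbf{Loc})] each space among those close to it in the Gromov-Hausdorff distance $\dgh$?
\end{itemize}
They exhibit nonisomorphic metric trees on which $\Lh$ vanishes. Their main theorem on trees says that this cannot happen locally.

\begin{theorem*}[{\cite[Theorem 12]{MN}}]
Each metric tree $\mT$ has a constant $\epsilon_\mT>0$ with the following property: every metric tree $\mS$ with $\Lh(\mT,\mS)=0$ and $\dgh(T,S)<\epsilon_\mT$ is isomorphic to $\mT$.
\end{theorem*}

This theorem is the subject of the present paper. It has analogues for point clouds, due to Boutin and Kemper \cite{BK}, and for barcodes of metric graphs, due to Oudot and Solomon \cite{OS}.

The only earlier proof that we know is the one in \cite[Section 4.4]{MN}. It studies balls centered at vertices. A growing ball may meet leaves and branch points at the same radius, and their effects on its volume may cancel. An iterative argument deals with this and places all distances between vertices in a finite set of subset sums, which is then shown to be the same for both trees. The proof ends with three lemmas of Agarwal, Fox, Nath, Sidiropoulos and Wang \cite{AFNSW}. These compare $\dgh$ with an interleaving distance between merge trees and restrict the values that the latter can take.

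We instead center the ball at a \emph{random} point and look only at the \emph{first} vertex it meets. That vertex is almost surely unique, so nothing cancels. The law of its distance gives all edge lengths, with multiplicity. Only finitely many graphs then remain, and no estimate of $\dgh$ is needed.

Two ingredients have precedents. The volume of a ball near a vertex is computed in \cite[Section 4.1]{MN}, and is used in \cite[Section 4.2]{MN} to read off the distance to the nearest vertex, in an argument about continuous maps. Also, our final step parallels the situation in \cite{BK}, where a list of distances can be assigned to pairs of points in only finitely many ways. The step we add is the recovery of the edge lengths from the law of the distance to the vertex set.

\subsection{Overview of Main Results}

\paragraph{Section \ref{sec:dd}.} We fix definitions and recall the two textbook facts used in the main proof: optimal couplings exist, and $\dgh$ separates compact metric spaces.

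\paragraph{Section \ref{sec:graphs}.} We prove the theorem above in the following stronger form. The whole argument is in Section \ref{sec:local}.

\begin{theorem*}[Theorem \ref{thm:main}]
For each metric graph $\mG$, only finitely many metric graphs $\mH$ satisfy $\Lh(\mG,\mH)=0$, up to isomorphism. In particular, local distance distributions determine every metric graph locally (\textbf{Loc}).
\end{theorem*}

The same lemmas yield two more theorems of \cite{MN} on metric graphs (Corollaries \ref{cor:hom} and \ref{cor:glo}). The statement in \cite{MN} asks only that $\epsilon_\mT$ exist, but the proof there supplies a value. Proposition \ref{prop:radius} supplies a larger one.

\paragraph{Section \ref{sec:manifolds}.} This section is independent of the main proof. We verify the counterexamples of \cite{MN} to the Curve Histogram Conjecture by a single identity (\textbf{Glo}). We also prove sphere rigidity for hypersurfaces from two moments, without a curvature assumption (\textbf{Sph}).

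\paragraph{Section \ref{sec:discussion}.} We compare the proofs and record a question that they leave open.

\section{Distance Distributions}\label{sec:dd}

\subsubsection*{Gromov-Hausdorff Distance}

An \emph{isomorphism} of mm-spaces is a measure-preserving isometry, and $\mX\approx\mY$ means that one exists. We use the fact that compact metric spaces with $\dgh(X,Y)=0$ are isometric \cite[Theorem 7.3.30]{BBI}. Throughout, $a_+:=\max\{a,0\}$.

\subsubsection*{The Local Distribution Pseudometric}

A \emph{coupling} of $\mu_X$ and $\mu_Y$ is a probability measure on $X\times Y$ with these marginals. Following \cite{M,MN}, set
\[
c(x,y):=\int_0^\infty|h_\mX(x,r)-h_\mY(y,r)|\,dr,
\qquad
\Lh(\mX,\mY):=\inf_\mu\int_{X\times Y}c\,d\mu,
\]
where $\mu$ runs over all couplings. Call $\mu$ \emph{exact} if $h_\mX(x,\cdot)=h_\mY(y,\cdot)$ for $\mu$-almost every $(x,y)$. For example, a measure-preserving map $\phi$ with $h_\mX(x,\cdot)=h_\mY(\phi(x),\cdot)$ for all $x$ gives the exact coupling $(\mathrm{id}\times\phi)_\#\mu_X$.

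\begin{lemma}\label{lem:coupling}
We have $\Lh(\mX,\mY)=0$ if and only if an exact coupling exists.
\end{lemma}

\begin{proof}
An exact coupling has zero cost. For the converse, Fubini's Theorem gives
\[
\int_0^\infty|h_\mX(x,r)-h_\mX(x',r)|\,dr\le\int_X|d_X(x,z)-d_X(x',z)|\,\mu_X(dz)\le d_X(x,x'),
\]
and likewise in $\mY$, so $c$ is continuous. The couplings form a weakly compact set, so the infimum is attained. If it is zero, then $c=0$ almost everywhere for a minimizer. Finally, $c(x,y)=0$ implies $h_\mX(x,\cdot)=h_\mY(y,\cdot)$, because both functions are right-continuous.
\end{proof}

\section{Characterization Results for Metric Graphs}\label{sec:graphs}

A \emph{metric graph} $\mG=(G,d_G,\mu_G)$ is a connected space made from finitely many compact intervals by identifying endpoints, with its shortest-path distance and length measure. Loops and multiple edges are allowed. As in \cite{MN}, the total length is $1$. A \emph{metric tree} is a contractible metric graph.

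The \emph{degree} of a point is the number of directions leaving it. The \emph{vertices} are the points of degree different from $2$, and they form a finite set $\mV(\mG)$. The circle is the only metric graph without vertices. In any other metric graph, the components of $G\setminus\mV(\mG)$ are open intervals, called \emph{edges}. We write $\mE(\mG)$ for the set of edges and $\ell_e$ for the length of $e$.

\subsection{Local Injectivity}\label{sec:local}

\begin{theorem}[Finiteness and Local Characterization for Metric Graphs (\textbf{Loc})]\label{thm:main}
Let $\mG$ be a metric graph. The metric graphs $\mH$ with $\Lh(\mG,\mH)=0$ fall into finitely many isomorphism classes. Moreover, there is $\epsilon_\mG>0$ such that each of them with $\dgh(G,H)<\epsilon_\mG$ is isomorphic to $\mG$.
\end{theorem}

Taking $\mG$ and $\mH$ to be trees gives \cite[Theorem 12]{MN}. We deduce the theorem from the following lemma, and prove the lemma afterwards.

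\begin{lemma}\label{lem:lengths}
If metric graphs $\mG$ and $\mH$ satisfy $\Lh(\mG,\mH)=0$, then either both are circles, or neither is and they have the same edge lengths, counted with multiplicity.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lemma settles the case where $\mG$ is the circle. Otherwise, let $\ell_1,\dots,\ell_n$ be the edge lengths of $\mG$. By the lemma, each $\mH$ is obtained by gluing the intervals $[0,\ell_1],\dots,[0,\ell_n]$ according to some partition of their $2n$ endpoints. There are finitely many partitions, which proves the first claim.

An isometry between metric graphs preserves length measure. Hence each class other than that of $\mG$ lies at positive Gromov-Hausdorff distance from $G$. Let $\epsilon_\mG$ be the least of these finitely many distances, or $1$ if there is no other class.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:lengths}}

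We need the volume of a ball until just after it meets its first vertex.

\begin{lemma}\label{lem:ball}
Let $x$ be a point of an edge of $\mG$, other than its midpoint. Let $v$ be the vertex nearest to $x$, let $t=d_G(x,v)$, and let $k$ be the degree of $v$. Then, for some $\eta>0$,
\begin{equation}\label{eq:ball}
h_\mG(x,r)=2r+(k-2)(r-t)_+\qquad\text{for }0\le r<t+\eta.
\end{equation}
Since $k\neq2$, it follows that
\begin{equation}\label{eq:first}
d_G(x,\mV(\mG))=\inf\{r>0\mid h_\mG(x,r)\neq2r\}.
\end{equation}
\end{lemma}

\begin{proof}
A path can leave an edge only through one of its ends. We may therefore identify the edge with $(0,\ell)$ so that $v$ is at $0$ and $x$ is at $t<\ell/2$. For $r\le t$, the ball of radius $r$ about $x$ is an interval of length $2r$.

Choose $\eta>0$ smaller than $\ell/2-t$ and smaller than half of every edge length. For $r=t+s$ with $0<s<\eta$, the ball consists of the segment $[0,2t+s]$ and a segment of length $s$ in each of the other $k-1$ directions at $v$. By the choice of $\eta$ these segments meet only at $v$, even if some edges are loops. Their total length is $2t+ks=2r+(k-2)s$.
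\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lengths}]
Let $\mu$ be any exact coupling; one exists by Lemma \ref{lem:coupling}. On the circle, $h(x,r)=2r$ for all $x$ and all $r\le1/2$. On any other graph, \eqref{eq:ball} shows that all but finitely many points have $h(x,r)\ne2r$ for some $r<1/2$. So if one of $\mG,\mH$ is a circle, both are. Assume that neither is.

Formula \eqref{eq:first} holds off a finite set in each graph, and finite sets have measure zero. Therefore
\begin{equation}\label{eq:same}
d_G(x,\mV(\mG))=d_H(y,\mV(\mH))\qquad\text{for $\mu$-almost every }(x,y).
\end{equation}
In an edge of length $\ell$, the points farther than $t$ from the vertex set have measure $(\ell-2t)_+$. Computing the probability that each side of \eqref{eq:same} exceeds $t$, we get
\begin{equation}\label{eq:tail}
\sum_{e\in\mE(\mG)}(\ell_e-2t)_+=\sum_{e\in\mE(\mH)}(\ell_e-2t)_+\qquad\text{for all }t\ge0.
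\end{equation}
For each $\ell>0$, the slope of either side jumps at $t=\ell/2$ by twice the number of edges of length $\ell$. These numbers are thus the same in $\mG$ and $\mH$.
\end{proof}

This completes the proof of the main theorem. Nothing below is needed for it.

\begin{remark}
The convention on total length is harmless. With arbitrary total length $L$ and normalized measure, $h(x,\cdot)$ has initial slope $2/L$ at almost every point. So $\Lh=0$ forces equal total lengths, and one can rescale.
\end{remark}

\subsection{Homotopy Type and Global Injectivity}

Theorems 9 and 10 of \cite{MN} follow from the same two lemmas. By Lemma \ref{lem:lengths}, we may assume in both proofs that neither graph is a circle.

\begin{corollary}[Homotopy Type Characterization (\textbf{Hom})]\label{cor:hom}
Metric graphs with $\Lh(\mG,\mH)=0$ have the same number of vertices of each degree and are homotopy equivalent.
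\end{corollary}

\begin{proof}
For almost every $x$, the function \eqref{eq:ball} determines both $t$ and $k$. Hence the pair $(t,k)$ has the same law in the two graphs. For $j\ne 2$ and small $s>0$, the event $\{t<s,\ k=j\}$ has probability $js$ times the number of vertices of degree $j$. This proves the first claim. The numbers of edges agree by Lemma \ref{lem:lengths}, and connected graphs with equal Euler characteristic are homotopy equivalent.
\end{proof}

\begin{corollary}[Global Injectivity for Continuous Maps (\textbf{Glo})]\label{cor:glo}
Let $\phi:G\to H$ be a continuous measure-preserving map of metric graphs with $h_\mG(x,\cdot)=h_\mH(\phi(x),\cdot)$ for all $x$. Then $\mG\approx\mH$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:same} to $(\mathrm{id}\times\phi)_\#\mu_G$. It shows that $\phi$ preserves the distance to the vertex set almost everywhere, hence everywhere by continuity. So $\phi$ sends vertices to vertices and each edge into an edge. It is onto, since its image is closed and has full measure. The graphs have equally many vertices and equally many edges, so $\phi$ induces bijections on both.

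Each edge of $\mG$ is then the full preimage of an edge of $\mH$, and the two have the same length $\ell$. In arclength coordinates, $\phi(s)\in\{s,\ell-s\}$. By continuity the choice is constant on each half of the edge, and by surjectivity it is the same on both halves. Thus $\phi$ is a continuous bijection preserving arclength on every edge, and so an isomorphism.
\end{proof}

\subsection{An Explicit Radius for Metric Trees}

For a metric tree $\mT$, let $\Lambda:=\{0\}\cup\{\ell_e\mid e\in\mE(\mT)\}$, and let $\gamma$ be the smallest gap between distinct elements of $\Lambda$. The radius found in \cite{MN} is $1/28$ of the smallest gap in a set containing $\Lambda$, so it is at most $\gamma/28$.

\begin{proposition}[Explicit Radius (\textbf{Loc})]\label{prop:radius}
If a metric tree $\mS$ satisfies $\Lh(\mT,\mS)=0$ and $\dgh(T,S)<\gamma/16$, then $\mS\approx\mT$.
\end{proposition}

The proof uses Buneman's split weights \cite{Bu}, whose stability is well known in phylogenetics \cite{MS}. For a partition $\{A,B\}$ of the leaves (the vertices of degree $1$) into nonempty sets, put
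\begin{equation}\label{eq:split}
w_T(A,B):=\tfrac12\min_{a,a'\in A,\ b,b'\in B}\big(d_T(a,b)+d_T(a',b')-d_T(a,a')-d_T(b,b')\big)_+ .
\end{equation}
Each positive part is twice the distance between the paths $[a,a']$ and $[b,b']$. So $w_T(A,B)$ is the distance between the subtrees spanned by $A$ and by $B$. If an edge separates $A$ from $B$, these subtrees are the two components of its complement, because no vertex has degree $2$. Conversely, suppose that the subtrees are disjoint. The bridge between them has no interior vertex, since a third branch there would lead to a leaf outside both. Thus $w_T(A,B)$ is the length of the unique edge separating $A$ from $B$ if there is one, and is $0$ otherwise.

\begin{proof}[Proof of Proposition \ref{prop:radius}]
Put $\delta=\gamma/8$. By Lemma \ref{lem:lengths}, all edge lengths of both trees lie in $\Lambda$ and are at least $8\delta$. Since $2\dgh$ is the infimum of the distortions of correspondences \cite[Theorem 7.3.25]{BBI}, some correspondence between $T$ and $S$ changes every distance by less than $\delta$.

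Let a leaf $x\in T$ correspond to $y\in S$. We claim that $y$ is within $3\delta/2$ of a leaf. If not, there are $y',y''$ at distance $3\delta/2$ from $y$ and $3\delta$ from each other. Corresponding points $x',x''$ are more than $2\delta$ apart. But their distances from $x$ lie in $(\delta/2,5\delta/2)$, so both lie on the edge at $x$ and they are less than $2\delta$ apart. This proves the claim.

We obtain a map from the leaves of $T$ to those of $S$ that changes distances by less than $4\delta$. It is injective, and by symmetry the trees have equally many leaves, so it is bijective. Identify the leaf sets by this map. Then \eqref{eq:split} gives $|w_T(A,B)-w_S(A,B)|<8\delta=\gamma$ for every partition. Both numbers belong to $\Lambda$, so they are equal.

The distance between two leaves is the sum of the weights of the partitions separating them. Hence the trees have the same distances between leaves. These distances determine a metric tree up to isometry \cite{Bu}, \cite[Chapter 7]{SS}.
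\end{proof}

\section{Characterization Results for Embedded Manifolds}\label{sec:manifolds}

In this section, curves and hypersurfaces carry the ambient Euclidean distance and their normalized length or volume measure.

\subsection{Plane Curves}

Brinkman and Olver \cite{BO} conjectured that $H_\mX$ determines a regular plane curve. The conjecture is disproved in \cite[Theorem 1]{MN} with polygons of Mallows and Clark \cite{MC}, by tabulating congruences between pairs of pieces. We replace the table by complementation. This idea is old: it underlies Babbitt's hexachordal theorem, and Garc\'ia-Pelayo \cite{GP} applies it to distance distributions of subsets of spheres.

Let $R$ be rotation by $\pi/4$ about the origin. Let $P$ and $Q$ be rectifiable simple arcs from $(1,0)$ to $R(1,0)$ that otherwise lie in the open sector between these points. For $A\subset\mathbb Z/8$, define the simple closed curve
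\[
X_A:=\bigcup_{j\in A}R^jQ\ \cup\ \bigcup_{j\notin A}R^jP .
\]

\begin{proposition}[Noninjectivity for Plane Curves (\textbf{Glo})]\label{prop:curves}
If $|A|=4$, then $H_{\mX_A}=H_{\mX_{A^c}}$. The curves can be chosen to be nonisometric polygons, or nonisometric smooth curves within any Hausdorff distance $\epsilon>0$ of the unit circle.
\end{proposition}

\begin{proof}
Fix $r$. On finite signed measures, $\langle\alpha,\beta\rangle:=(\alpha\otimes\beta)\{|x-y|\le r\}$ is a symmetric, $R$-invariant bilinear form. Let $\lambda_A,\lambda_P,\lambda_Q$ be the length measures of $X_A,P,Q$. The sum $\sigma=\lambda_A+\lambda_{A^c}$ is $R$-invariant. The difference is $\lambda_A-\lambda_{A^c}=\sum_j\pm R^j_\#(\lambda_Q-\lambda_P)$, with four signs of each kind. Hence
\[
\langle\lambda_A,\lambda_A\rangle-\langle\lambda_{A^c},\lambda_{A^c}\rangle
=\langle\lambda_A-\lambda_{A^c},\sigma\rangle=(4-4)\langle\lambda_Q-\lambda_P,\sigma\rangle=0.
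\]
The curves have equal length, so the first claim follows.

Now take $A=\{0,4,5,7\}$. Then $X_A$ has three consecutive copies of $P$, and $X_{A^c}$ does not. An isometry between plane sets extends to the plane, so it suffices to choose $P$ and $Q$ making this feature invariant under congruence.

For polygons, let $P$ be a segment. Let $Q$ be the legs of an isosceles triangle erected outward on $P$, with base angle in $(0,\pi/3)\setminus\{\pi/8,\pi/4\}$. No adjacent segments are collinear, and the copies of $P$ are exactly the longest sides. Up to rotating one curve, this family includes the pair in \cite[Figure 2]{MN}.

For smooth curves, let $P$ be an arc of the unit circle. Let $Q$ be the closure of the polar graph of $1+\epsilon\exp\big(-1/(\theta(\pi/4-\theta))\big)$ over $0<\theta<\pi/4$. If $Q$ contained an arc of a circle, it would lie in that circle by analyticity. Flatness at its ends would force this to be the unit circle, which is impossible. So the longest circular arc has length $3\pi/4$ in $X_A$ and $\pi/2$ in $X_{A^c}$.
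\end{proof}

\subsection{Sphere Characterization for Hypersurfaces}

The next statement is proved in \cite[Theorem 6]{MN} for $d\le2$ (see also O'Hara \cite{OH}), and for $d>2$ when all principal curvatures lie in $[-1,1]$. M\'emoli and Needham ask whether the curvature assumption can be dropped. It can. The moment inequality we use is known: it amounts to the description by Davies, Lim and McCann \cite{DLM} of the minimizers of the quartic--quadratic interaction energy. We include its proof.

\begin{proposition}[Sphere Characterization (\textbf{Sph})]\label{prop:sphere}
Let $X\subset\R^{d+1}$ be a closed embedded hypersurface, with $d\ge1$. If $H_\mX=H_{\mathbb S^d}$, then $X$ is a unit sphere.
\end{proposition}

\begin{proof}
Translate so that $\mu_X$ has mean zero. Let $x,y$ be independent with law $\mu_X$, and let $M=\E[xx^{T}]$. Expanding gives
\[
\E|x-y|^2=2\tr M,\qquad \E|x-y|^4=2\,\E|x|^4+2(\tr M)^2+4\tr(M^2).
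\]
These moments depend only on $H_\mX$, and for $\mathbb S^d$ they equal $2$ and $4+4/(d+1)$. Thus $\E|x|^2=\tr M=1$, and $\tr(M^2)\ge1/(d+1)$ by Cauchy-Schwarz. The second identity now gives $\E|x|^4\le1$, so $\E(|x|^2-1)^2=0$. Since $\mu_X$ has full support, $X\subset\mathbb S^d$. A closed $d$-manifold in $\mathbb S^d$ is both open and closed, so $X=\mathbb S^d$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Table \ref{tab:summary} compares the arguments above with the original ones. We have not revisited the other results of \cite{MN}, such as those on Riemannian manifolds.

\begin{table}[ht]
\centering
\caption{Comparison of proofs.}\label{tab:summary}
\smallskip
\begin{tabular}{llll}
\toprule
Result of \cite{MN} & Method there & Method here & Gain\\
\midrule
Thm 12 (\textbf{Loc}) & subset sums, merge trees & identity \eqref{eq:tail} & all graphs, finiteness\\
Thm 9 (\textbf{Hom}) & recursion on degrees & formula \eqref{eq:ball} & --\\
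Thm 10 (\textbf{Glo}) & case analysis for injectivity & counting edges & --\\
Thm 1 (\textbf{Glo}) & table of congruences & complementation & --\\
Thm 6 (\textbf{Sph}) & curvature expansion & two moments & no curvature bound\\
\bottomrule
\end{tabular}
\end{table}

Formula \eqref{eq:first} is not linear in $h_\mG(x,\cdot)$, so our argument does not survive averaging over $x$. In particular, it does not settle the following problem, which is marked as open in \cite{MN}.

\begin{question}
Does the global distance distribution determine every metric tree locally?
\end{question}

\end{document}
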